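\documentclass[12pt]{amsart}
\usepackage{amssymb,times,a4wide,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Equivalent norms for spherical harmonics and sums of tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
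For $2<p<4$ we characterize the sequences of measurable sets $E_L\subset\S^2$ such that
\[
\int_{\S^2}|u|^p\,d\sigma\le C\int_{E_L}|u|^p\,d\sigma
\]
for all spherical harmonics $u$ of degree exactly $L$, with $C$ independent of $L$. The condition is geometric: the same inequality, with exponent $p/2$, must hold for sums of tubes of width $L^{-1/2}$. The proof rests on a reverse square function estimate and an estimate for small values, both without any loss in $L$. As an application we find the exact size of the caps that can be removed from the sphere.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Logvinenko and Sereda \cite{LS,HJ} identifies the sets that carry a fixed part of the norm of every band-limited function. Its spherical form was found in \cite{MO}.

\begin{theorem*}[Marzo--Ortega-Cerd\`a]
Let $1\le p<\infty$. The $L^p$ norms on $E_L$ and on $\S^d$ are uniformly comparable for polynomials of degree at most $L$ if and only if, for some $r>0$, the set $E_L$ fills a fixed proportion of every cap of radius $r/L$.
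\end{theorem*}

Ortega-Cerd\`a and Pridhnani \cite[Remark 5.12]{OP} asked what happens when the polynomials are replaced by a single eigenspace of the Laplacian. Wang, Xu and Zhang \cite{WXZ} gave the answer on $\S^d$ for $p>2d/(d-1)$: it is the condition above, applied to $E_L\cup(-E_L)$. They left open every smaller exponent, where that condition is no longer necessary. We solve the problem on $\S^2$ for all $p$ strictly between $2$ and the critical exponent $4$.

\begin{theorem*}
Let $2<p<4$. The $L^p$ norms on $E_L$ and on $\S^2$ are uniformly comparable for spherical harmonics of degree $L$ if and only if, for some $r>0$, the $L^{p/2}$ norms are uniformly comparable for positive combinations of characteristic functions of tubes of width $r/\sqrt L$ around great circles.
\end{theorem*}

Thus interference between waves plays no role in the answer, although the sets are arbitrary and may be adapted to the oscillations of a given harmonic. Besicovitch sets do play a role, as the following consequence shows.

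\begin{corollary}\label{caps}
Let $2<p<4$, and let $E_L$ be the complement of two antipodal caps of radius $\rho_L\le1/10$. The $L^p$ norms on $E_L$ and on $\S^2$ are uniformly comparable for spherical harmonics of degree $L$ if and only if
\[
\rho_L=O\big((\log L)^{-\frac{p-2}{4-p}}\big).
\]
\end{corollary}

\subsection{Preliminaries and Statements}

Let $\sigma$ be the normalized surface measure on $\S^2$, $B(x,r)$ the cap of center $x$ and radius $r$, and $\HH_L$ the space of complex spherical harmonics of degree $L\ge1$. Throughout,
\[
h=L^{-1/2},\qquad q=p/2,\qquad T(n,r)=\{x\in\S^2:|x\cdot n|\le rh\}.
\]
The constants implicit in $\lesssim$ and $\sim$ never depend on $L$ or on the harmonic.

\begin{definition}
A sequence $\mathcal E=\{E_L\}$ of measurable sets is \emph{$L^p$-Logvinenko--Sereda for harmonics} if $\int_{\S^2}|u|^pd\sigma\lesssim\int_{E_L}|u|^pd\sigma$ for all $L$ and all $u\in\HH_L$.
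\end{definition}

\begin{definition}
The sequence $\mathcal E$ is \emph{$q$-dense on tubes} if there are $r,\varrho>0$ such that
\begin{equation}\label{dense}
\int_{E_L}F^q\,d\sigma\ge\varrho\int_{\S^2}F^q\,d\sigma
\end{equation}
for all $L$ and all finite sums $F=\sum_ja_j\chi_{T(n_j,r)}$ with $a_j\ge0$.
\end{definition}

\begin{theorem}\label{main}
Let $2<p<4$. A sequence $\mathcal E$ is $L^p$-Logvinenko--Sereda for harmonics if and only if it is $p/2$-dense on tubes.
\end{theorem}

The theorem comes from a comparison of $|u|^2$ with its averages at scale $h$. Put
\[
K(x,y)=c_L\,(1+L|x-y|^2)^{-4},\qquad K*g(x)=\int K(x,y)g(y)\,d\sigma(y),
\]
where $c_L\sim L$ is chosen so that $K*1=1$. We will use that $K*K\lesssim K$ and $|\nabla^jK|\lesssim h^{-j}K$. We shall see that $K*|u|^2$ is comparable to a sum of tubes: it is the square function of the wave packets of $u$.

\begin{theorem}\label{square}
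Let $2<p<4$. Then $\int|u|^pd\sigma\sim\int(K*|u|^2)^{q}d\sigma$ for $u\in\HH_L$.
\end{theorem}

\begin{theorem}\label{small}
Let $2<p<4$. For every $\delta>0$ there is $\epsilon>0$ such that, for all $L$ and all $u\in\HH_L$,
\[
\int_{\{|u|^2\le\epsilon\,K*|u|^2\}}(K*|u|^2)^{q}\,d\sigma\le\delta\int_{\S^2}|u|^p\,d\sigma .
\]
\end{theorem}

\begin{remark}
Since $K*|u|^2$ is essentially constant on caps of radius $h$, these two theorems show that it suffices for $E_L$ to fill a fixed proportion of every cap of radius $r/\sqrt L$. For polynomials the corresponding radius is $r/L$.
\end{remark}

For $q=1$, condition \eqref{dense} only involves single tubes. It is then the tubular geometric control condition, which was conjectured in \cite[Conjecture 20]{WXZ} to be the answer for all $1\le p<4$. Theorem~\ref{main} gives the form that this conjecture takes for $p>2$, and Corollary~\ref{caps} shows that sums of tubes cannot be avoided. In $L^2$ there are related questions of Burq and G\'erard \cite{BG} and of Green, Jaye and Mitkovski \cite{GJM}. The positive results in those papers, and the recent ones of Jaye and Sethi \cite{JS}, assume some regularity of the set, enlarge it, or restrict the spectrum. We do not settle the exponents $p\le2$ and $p=4$, nor higher dimensions, and our $\epsilon$ is not explicit.

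Theorem~\ref{square} is a reverse square function estimate. At $p=4$ such estimates go back to Fefferman and C\'ordoba \cite{F,C}. Carbery \cite{Ca} asked whether, in Euclidean space, they hold without loss below the critical exponent; see also \cite{ADHPR}. The closest precedent of Theorem~\ref{small} that we know is Nazarov's inequality for Zygmund lacunary series \cite{N}, whose proof uses a translation invariance that is absent here.

Several of our tools are borrowed. We express the orthogonality of \cite{F,C} as an averaging lemma in the manner of \cite{GLPS}, and we discard heavy pairs of waves much as wave packets are pruned in \cite{GMW}. Subharmonicity along great circles, and a normal family argument in the spirit of Luecking \cite{Lu}, are both used in \cite{MO}.

The idea for Theorem~\ref{small} is the following. We write $u(x)$ as a superposition of the Gaussian beams through $x$, and multiply them by a random unimodular function of the direction. By analyticity, the new superposition is still small at most points where $u$ is small. By orthogonality, its mean square is at least a multiple of $K*|u|^2$ at most points. So $u$ cannot be small often.

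Section~\ref{SecMain} contains the proofs of the three theorems, and Section~\ref{SecCaps} that of Corollary~\ref{caps}.

\section{Main Results}\label{SecMain}

\begin{proposition}\label{necessity}
Let $2\le p<\infty$. If $\mathcal E$ is $L^p$-Logvinenko--Sereda for harmonics, then it is $q$-dense on tubes.
\end{proposition}

\begin{proof}
Given $a_j$ and $n_j$, write $F_r=\sum a_j\chi_{T(n_j,r)}$. For $r\ge1$, $F_r(x)$ is bounded by $Cr$ times the mean of $F_{1/2}$ on $B(x,4rh)$. Hence $\|F_r\|_q\lesssim r\|F_{1/2}\|_q$.

Let $g_j\in\HH_L$ be a Gaussian beam, $|g_j(x)|^2=(1-(x\cdot n_j)^2)^L$. We apply the hypothesis to $\sum\pm\sqrt{a_j}\,g_j$ and average over the signs. By Khintchine's inequality, for any integer $r\ge 1$,
\[
\|F_{1/2}\|_q\lesssim\Big\|\sum a_j|g_j|^2\Big\|_{L^q(E_L)}\le\|F_r\|_{L^q(E_L)}+\sum_{k\ge r}e^{-k^2}\|F_{k+1}\|_q .
\]
For $r$ large the last sum is absorbed by the left side, and \eqref{dense} follows.
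\end{proof}

\subsection{The beams through a point}

A \emph{frame} is a pair $(x,\xi)$ of orthogonal unit vectors, and $n=x\times\xi$ is the pole of the great circle it determines. For a function $F$ on frames put
\[
\xi_\alpha=\xi\cos\alpha+n\sin\alpha,\qquad F^\alpha(x,\xi)=F(x,\xi_\alpha),\qquad \av F(x)=\int F^\alpha\,d\alpha .
\]
Angles are always integrated with the normalized measure of $\T=\R/2\pi\mathbb Z$. The invariant probability on frames is obtained by choosing $x$ and then $\xi$, or equally $n$ and then $x$.

Fix $u\in\HH_L$, $u\ne0$. Extend it to a homogeneous harmonic polynomial $U$ on $\mathbb C^3$, and define
\[
f(x,\xi)=2^L\binom{2L}{L}^{-1}U(x+i\xi).
\]
Let $u=\sum_{|m|\le L}c_mY_m$ be the expansion in the standard orthonormal basis with pole $x$. Evaluating the solid harmonics at $x+i\xi_\alpha$ gives
\begin{equation}\label{coef}
f^\alpha=\sum_{|m|\le L}f_me^{im\alpha},\qquad |f_m|^2=\frac{(2L+1)\,L!^2}{(L+m)!\,(L-m)!}|c_m|^2\lesssim Le^{-m^2/2L}|c_m|^2,
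\end{equation}
and $u(x)=f_0=\av f(x)$. Laplace's integral for the Legendre functions,
\[
(\sinh s)^mP_L^{(m)}(\cosh s)=\frac{L!}{(L-m)!}\int\frac{\cos m\alpha\,d\alpha}{(\cosh s-\sinh s\cos\alpha)^{L+1}},
\]
applied to each $Y_m$, shows that for $s>0$
\begin{equation}\label{window}
e^{-(L+1)s}U(x\cosh s+i\xi\sinh s)=\int f^\alpha k_s(\alpha)\,d\alpha,
\end{equation}
where $k_s(\alpha)=\big(1+(e^{2s}-1)\sin^2\frac\alpha2\big)^{-L-1}$. Set
\[
u^*(x,\xi)=\sup_{s>0}e^{-Ls}\,|U(x\cosh s+i\xi\sinh s)|.
\]
This function dominates \eqref{window}. Letting $s\to\infty$ we also get $h|f|\lesssim u^*$.

When the frame advances a distance $t$ along its great circle, $x+i\xi$ is multiplied by $e^{-it}$. So $|f|$ depends only on $n$, and we may define
\[
H=h\,K*|f|^2\quad\text{(convolution in $n$)},\qquad G=\av H,\qquad G_1=h\av{|f|^2}.
\]
Averaging over great circles commutes with $K$, so $G=K*G_1$. The functions $H(n)$ and $G(x)$ are positive and vary by bounded factors on caps of radius $h$. In particular $hH\lesssim G$. Also, if $\{n_j\}$ is a maximal $\min(r,1)h$-separated set, then
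\begin{equation}\label{tubes}
G\sim h\sum_jH(n_j)\chi_{T(n_j,r)},
\end{equation}
with constants depending on $r$. We denote by $\MM$ the Hardy--Littlewood maximal function of $|u|^2$.

\begin{lemma}\label{coeflemma}
We have $G_1\lesssim K*|u|^2$ and $G\lesssim K*|u|^2$. For $R\ge1$, $0<r\le1$ and $g\in H^1(\T)$,
\begin{equation}\label{Hone}
\sum_{|m|\le R}|f_m|^2\lesssim R\,\MM(x),\qquad
\Big|\int f^\alpha g(\alpha)\,d\alpha\Big|^2\lesssim\MM(x)\int\big(r^{-1}|g|^2+r|g'|^2\big)\,d\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let $|m|\le R$ and $t_0=\pi R/L$. We claim that $\int_{B(x,2t_0)}|Y_m|^2\gtrsim\min(t_0,1)$. By symmetry we may assume $t_0<\pi/4$. The function $w(t)=\sqrt{\sin t}\,P_L^m(\cos t)$ solves $w''+Qw=0$, where
\[
Q=(L+\tfrac12)^2-(m^2-\tfrac14)/\sin^2t .
\]
On $[t_0,\pi/2]$, $Q$ is monotone and $Q\sim L^2$. The logarithmic derivative of $w^2+w'^2/Q$ is at most $|Q'/Q|$ in absolute value, so this quantity is comparable to a constant there. The mean of $w^2$ on any subinterval of length at least $1/L$ is comparable to the same constant. Hence $\int_0^{2t_0}w^2\gtrsim t_0\int_0^{\pi/2}w^2$, which is the claim.

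The $Y_m$ are orthogonal on caps centered at $x$, so \eqref{coef} gives
\[
\sum_{|m|\le R}e^{m^2/2L}|f_m|^2\lesssim R\fint_{B(x,2\pi R/L)}|u|^2\,d\sigma .
\]
Taking $R=2^j/h$ and summing we get $G_1\lesssim K*|u|^2$, and then the same bound for $G=K*G_1$. We also get the first part of \eqref{Hone}. It implies $\sum|f_m|^2(1+r^2m^2)^{-1}\lesssim\MM/r$, and Cauchy--Schwarz gives the second part.
\end{proof}

Let $X$ and $Y$ be the vector fields that move $x$ in the directions $\xi$ and $n$, carrying the frame by parallel transport. Let $VF=\partial_\alpha F^\alpha|_{\alpha=0}$. The bracket of any two of these three fields is, up to sign, the third. The Casimir operator $X^2+Y^2+V^2$ commutes with $V$, whence
\begin{equation}\label{casimir}
\Delta\av F=\av{(X^2+Y^2)F}.
\end{equation}
A \emph{word} is a composition of at most five operators from a given list, and $|Z|$ is the length of the word $Z$.

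\begin{lemma}\label{words}
Let $(\varphi,\ell,\mathsf m)$ be one of $(f,L,\sqrt{H/h})$, $(\bar f,-L,\sqrt{H/h})$, $(H,0,H)$, and let $|\alpha|\le\pi$. If $Z$ is a word with $j$ letters $X+i\ell\cos\alpha$ and $k$ letters $Y+i\ell\sin\alpha$, then
\[
|Z\varphi^\alpha|\lesssim(1+|\alpha|/h)^j\,h^{-k}\,\mathsf m^\alpha .
\]
\end{lemma}

\begin{proof}
First, a word of length $k$ in $Y,V$ applied to $\varphi$ is $O(h^{-k}\mathsf m)$. For $H$ this is a property of $K$. For $f$ we use the reproducing formula, an integral over frames $(x',\xi')$,
\[
f(x,\xi)=(2L+1)\int\kappa^L f(x',\xi'),\qquad\kappa=\tfrac12(x+i\xi)\cdot(x'-i\xi').
\]
Here $|\kappa|=1-|n-n'|^2/4$, $|Y\kappa|=|V\kappa|\le|n-n'|$, and the higher derivatives of $\kappa$ are bounded. So the differentiated kernel is $O(h^{-k}K(n,n'))$, and Cauchy--Schwarz applies.

Next, $\tilde X=X+i\ell$ annihilates $\varphi$. By the commutation relations, inserting letters $\tilde X$ in the word does not change the bound. It remains to note that
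\begin{align*}
(X+i\ell\cos\alpha)F^\alpha&=(\cos\alpha\,\tilde XF-\sin\alpha\,YF)^\alpha,\\
(Y+i\ell\sin\alpha)F^\alpha&=(\sin\alpha\,\tilde XF+\cos\alpha\,YF)^\alpha.\qedhere
\end{align*}
\end{proof}

\subsection{Orthogonality}

Let $\Pi_k$ be the orthogonal projection onto $\HH_k$, $k\ge0$.

\begin{lemma}\label{averaging}
For a smooth function $F$ on frames and any $\nu\ge1$,
\[
\sum_k(k+1)\|\Pi_k\av F\|_2^2\lesssim\nu\|F\|_2^2+\nu^{-1}\|XF\|_2^2 .
\]
\end{lemma}

\begin{proof}
The Legendre polynomials satisfy $P_k(\cos t)=\sum_jb_{kj}e^{ijt}$, with $b_{kj}\ge0$, $\sum_jb_{kj}=1$, and $b_{kj}\lesssim1/(k+1)$ for $|j|\le k/2$. Consequently
\[
\sum_j\frac{b_{kj}}{\nu+j^2/\nu}\lesssim\frac1{k+1}.
\]
Let $g$ be a function of $x$, regarded as a function on frames. The mean value formula on circles gives $\int(e^{tX}g)\,\bar g=\sum_kP_k(\cos t)\|\Pi_kg\|_2^2$. So the component of $g$ on which $X=ij$ has squared norm $\sum_kb_{kj}\|\Pi_kg\|_2^2$. By Cauchy--Schwarz in $j$,
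\[
\Big|\int F\bar g\Big|^2\lesssim\big(\nu\|F\|_2^2+\nu^{-1}\|XF\|_2^2\big)\sum_k\frac{\|\Pi_kg\|_2^2}{k+1},
\]
and the lemma follows by duality.
\end{proof}

\begin{definition}
A function $a(x,\xi,\theta)$, vanishing for $|\theta|>1$, is an \emph{amplitude with majorant} $A(x,\xi,\theta)$ if for all words $Z$ in $X,Y$ (the empty one included)
\[
|Za|\le h^{-|Z|}A,\qquad\text{and}\qquad|Za|\le(h+|\theta|)\,h^{-|Z|}A\quad\text{if $Z$ contains $X$}.
\]
We then write
\[
W_{a,\theta}=\av{a\,f^{\theta/2}\,\overline{f^{-\theta/2}}},\qquad W_a=\int W_{a,\theta}\,d\theta .
\]
\end{definition}

In other words, $W_a(x)=\iint a\,f^\alpha\overline{f^{\alpha'}}\,d\alpha\,d\alpha'$, where $a$ is evaluated at the bisector of $\xi_\alpha,\xi_{\alpha'}$ and at $\theta=\alpha-\alpha'$. We use the same convention for $A$.

\begin{proposition}\label{orth}
If $a$ is an amplitude with majorant $A$, then
\begin{align}
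|K*W_{a,\theta}|&\lesssim\|A\|_\infty\,h^{-1}(1+|\theta|/h)^{-2}\,G,\label{low}\\
\int|W_a-K*W_a|^2\,d\sigma&\lesssim\int\!\!\iint A^2\,H^\alpha H^{\alpha'}\,d\alpha\,d\alpha'\,d\sigma .\label{high}
\end{align}
In particular $|K*W_a|\lesssim\|A\|_\infty G$.
\end{proposition}

\begin{proof}
Put $\omega=2L\sin(\theta/2)$, $\nu=1+|\theta|/h$, and
\[
F_\theta=a\,f^{\theta/2}\,\overline{f^{-\theta/2}},\qquad\mathsf m_\theta=h^{-1}A\,(H^{\theta/2}H^{-\theta/2})^{1/2}.
\]
By Lemma~\ref{words} and the Leibniz rule, a word $Z$ in $X$ and $Y+i\omega$ satisfies $|ZF_\theta|\lesssim h^{-|Z|}\mathsf m_\theta$, with an extra factor $h\nu$ if it contains $X$. Let
\[
J=X^2+Y^2+\omega^2=X^2+(Y+i\omega)^2-2i\omega(Y+i\omega).
\]
Since $|\omega|\le\nu/h$, we have for $j=0,1,2$
\begin{equation}\label{Jbound}
|J^jF_\theta|+\nu^{-1}|XJ^jF_\theta|\lesssim(\nu h^{-2})^j\,\mathsf m_\theta ,
\end{equation}
and $\av{J^jF_\theta}=(\Delta+\omega^2)^jW_{a,\theta}$ by \eqref{casimir}.

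Cauchy--Schwarz gives $\av{\mathsf m_\theta}\le\|A\|_\infty h^{-1}G$, and $K*G\lesssim G$. This proves \eqref{low} for $|\theta|\le h$. For $|\theta|\ge h$ we have $|\omega|\sim\nu/h$. We expand $\omega^4=((\Delta+\omega^2)-\Delta)^2$, and let the powers of $\Delta$ fall on $K$. By \eqref{Jbound}, $\omega^4|K*W_{a,\theta}|\lesssim\nu^2h^{-4}K*\av{\mathsf m_\theta}$, which is \eqref{low}.

Now let $\rho_{k,\theta}=1+h^2|k(k+1)-\omega^2|/\nu$. Lemma~\ref{averaging}, applied to $F_\theta$ and $J^2F_\theta$, gives
\begin{equation}\label{eachtheta}
\sum_k\frac{k+1}{\nu}\,\rho_{k,\theta}^4\,\|\Pi_kW_{a,\theta}\|_2^2\lesssim\|\mathsf m_\theta\|_2^2 .
\end{equation}
In the variable $t=h|\omega|$ we have $d\theta\sim h\,dt$, $\nu\sim1+t$ and $\rho_{k,\theta}\gtrsim1+|t-h\sqrt{k(k+1)}|$. Hence
\[
\int_{|\theta|\le1}\frac{\nu\,d\theta}{(k+1)\rho_{k,\theta}^4}\lesssim\frac{h(1+hk)}{k+1}.
\]
The second moment of $K$ is $O(h^2)$, so $g\mapsto g-K*g$ acts on $\HH_k$ as a scalar of size $O(\min(1,h^2k^2))$. The square of this scalar times the last bound is $O(h^2)$. Cauchy--Schwarz in $\theta$ and \eqref{eachtheta} now give $\|W_a-K*W_a\|_2^2\lesssim h^2\int\|\mathsf m_\theta\|_2^2\,d\theta$, which is \eqref{high}.
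\end{proof}

Fix a smooth even function $b\ge0$ supported in $[-\frac1{20},\frac1{20}]$ with $\int b^2=1$, and let $\phi=b*b$. This is an amplitude with bounded majorant, and
\[
W_\phi=\int\Big|\int f^\alpha b(\alpha-\beta)\,d\alpha\Big|^2d\beta\gtrsim|\av f|^2=|u|^2 .
\]
Together with Lemma~\ref{coeflemma} and \eqref{low}, this shows that
\begin{equation}\label{equiv}
G\sim K*|u|^2\sim K*W_\phi .
\end{equation}

Fix also a smooth $\psi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let
\[
\Gamma=\int_{|\alpha|\le|\theta|/2}H^\alpha\,d\alpha\le G
\]
be the mass lying between the two directions of a pair. By Lemma~\ref{words}, for every $M>0$ the function $\phi(\theta)\psi(\Gamma/M)$ is an amplitude with majorant $C\chi_{\{\Gamma\le2M,\,|\theta|\le1/10\}}$. For fixed $\alpha$, the directions $\alpha'$ with $\Gamma\le2M$ have $H$-mass at most $4M$.

\begin{proof}[Proof of Theorem~\ref{square}]
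Jensen's inequality gives $\int(K*|u|^2)^q\le\int|u|^p$. For the converse take $a=\phi\,\psi(\Gamma/M)$. Where $G\le M$ we have $W_\phi=W_a$, and therefore
\[
|u|^2\lesssim M+|W_a-K*W_a| .
\]
By \eqref{high} and Chebyshev's inequality, for a large constant $C$,
\[
\sigma\{|u|^2>CM\}\le\sigma\{G>M\}+\frac C{M^2}\int G\min(G,M)\,d\sigma .
\]
We integrate against $M^{q-1}dM$. Since $1<q<2$, we have $\int_0^\infty M^{q-3}\min(G,M)\,dM\sim G^{q-1}$. Thus $\int|u|^p\lesssim\int G^q$, and we conclude by \eqref{equiv}.
\end{proof}

\subsection{A metric on directions}

We now build amplitudes that equal $1$ on the diagonal and are small for most pairs. Fix $x$, and regard $H^\alpha d\alpha$ as a measure on $\T$, also called $H$. Its total mass is $G(x)$.

A \emph{window} is a pair $\tau=(\beta,r)\in\T\times(0,\frac12]$, and we measure sets of windows with $d\tau=d\beta\,dr/r^2$. A pair of directions $(\alpha_1,\alpha_2)$ \emph{belongs} to $\tau$ if
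\[
|\alpha_1-\beta|\le r,\qquad r\le|\alpha_1-\alpha_2|\le2r .
\]
The windows to which a pair belongs have measure at most an absolute constant $c_1$, with equality if $0<|\alpha_1-\alpha_2|\le\frac12$. Let $\Theta(\tau)$ be the $H\otimes H$-measure of the pairs that belong to $\tau$. Then $\int\Theta\,d\tau\le c_1G^2$.

Fix a smooth function $\vartheta$ on $\R$ that is $0$ on $(-\infty,-5]$, is $2\pi$ on $[5,\infty)$, and increases strictly in between. Put $\Phi_\tau(\alpha)=e^{i\vartheta((\alpha-\beta)/r)}$ for $|\alpha-\beta|\le\pi$. For $\mu>0$ define
\[
d\pi(\tau)=\frac{\Theta(\tau)}{\mu^2+\Theta(\tau)}\,d\tau,\qquad
\DD(\alpha,\alpha')=\int|\Phi_\tau(\alpha)-\Phi_\tau(\alpha')|^2\,d\pi(\tau).
\]
The construction does not depend on the origin of angles, and $\sqrt\DD$ satisfies the triangle inequality.

\begin{lemma}\label{ball}
There is an absolute constant $c_0>0$ such that, for every $\alpha_0$, the set $I=\{\alpha:|\alpha-\alpha_0|\le\frac1{10},\ \DD(\alpha_0,\alpha)\le c_0\}$ satisfies $H(I)\lesssim\mu$.
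\end{lemma}

\begin{proof}
For points of $I$, say that $(\alpha_1,\alpha_2)$ \emph{separates} $(\alpha_3,\alpha_4)$ if $\alpha_3$ lies strictly between $\alpha_1$ and $\alpha_2$, and $|\alpha_3-\alpha_4|\ge|\alpha_1-\alpha_2|$. Then $|\Phi_\tau(\alpha_3)-\Phi_\tau(\alpha_4)|\ge c$ for every window $\tau$ to which $(\alpha_1,\alpha_2)$ belongs, with $c>0$ absolute. Indeed $|\alpha_3-\beta|\le3r$ and $|\alpha_3-\alpha_4|\ge r$.

Fix $\alpha_3,\alpha_4\in I$, and let $\mathcal T$ be the set of windows with $|\Phi_\tau(\alpha_3)-\Phi_\tau(\alpha_4)|\ge c$. Since $\DD(\alpha_3,\alpha_4)\le4c_0$, we have $\pi(\mathcal T)\le4c_0/c^2$. If $c_0$ is small, the part of $\mathcal T$ where $\Theta>\mu^2$ has $d\tau$-measure at most $c_1/2$. So each separating pair belongs to a set of windows of $\mathcal T\cap\{\Theta\le\mu^2\}$ of measure at least $c_1/2$. The $H\otimes H$-measure of the separating pairs is therefore at most
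\[
\frac2{c_1}\int_{\mathcal T\cap\{\Theta\le\mu^2\}}\Theta\,d\tau\le\frac{4\mu^2}{c_1}\pi(\mathcal T)\lesssim\mu^2 .
\]
Among any four points $t_1<t_2<t_3<t_4$, either $(t_1,t_3)$ separates $(t_2,t_4)$, or $(t_2,t_4)$ separates $(t_3,t_1)$. Integrating over $I^4$ we obtain $H(I)^4\lesssim H(I)^2\mu^2$.
\end{proof}

\begin{lemma}\label{amp}
Let $\Lambda\ge1$, $M>0$, $\eta=e^{-c_0\Lambda}$ and $\mu=\eta M$. Then
\[
a_M=\phi(\theta)\,\psi(\Gamma/M)\,e^{-\Lambda\DD(\theta/2,-\theta/2)}
\]
is an amplitude with majorant $O(\Lambda)$, and
\[
\int|W_{a_M}-K*W_{a_M}|^2\,d\sigma\lesssim\Lambda^2\int G\min(G,\eta M)\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $Z$ be a word in $X,Y$. It acts on $\DD=\DD(\theta/2,-\theta/2)$ only through $H$. By Lemma~\ref{words}, $|Z\Theta(\tau)|\lesssim h^{-|Z|}\Theta(\tau)$, with an extra factor $h+|\beta|+r$ if $Z$ contains $X$. The same estimates hold with $\Theta/(\mu^2+\Theta)$ in place of $\Theta$.

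The difference $\Phi_\tau(\theta/2)-\Phi_\tau(-\theta/2)$ is $O(\min(1,|\theta|/r))$. It vanishes unless $\beta$ is within $5r$ of $\pm\theta/2$. Hence $|Z\DD|\lesssim h^{-|Z|}\DD$, and if $Z$ contains $X$,
\[
h^{|Z|}|Z\DD|\lesssim(h+|\theta|)\DD+\int_{|\theta|}^\infty r\,\frac{\theta^2}{r^2}\,\frac{dr}r\lesssim(h+|\theta|)(\DD+1).
\]
By the chain rule, $a_M$ has the majorant $C\Lambda e^{-\Lambda\DD/2}\chi_{\{\Gamma\le2M,\,|\theta|\le1/10\}}$. For fixed $\alpha$, Lemma~\ref{ball} bounds the integral of its square against $H^{\alpha'}d\alpha'$ by
\[
C\Lambda^2\min(G,\ \mu+e^{-c_0\Lambda}M).
\]
Now apply \eqref{high}.
\end{proof}

\subsection{Small values}

Analyticity enters through the next lemma.

\begin{lemma}\label{sunrise}
Let $w\ge0$ be a function of $n$ and let $\lambda>0$. Then, integrating over frames,
\[
\int_{\{u^*>\lambda\}}w\,\log_+\frac\lambda{|u|}\le2\int w\,\log_+\frac{|u|}\lambda .
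\]
\end{lemma}

\begin{proof}
It suffices to prove this on each great circle $x(t)$. There $e^{iLt}u(x(t))=F(e^{it})$ for a polynomial $F$, which we may assume nonzero, and $u^*$ is the radial maximal function of $F$. Let $g=\log|F/\lambda|$ on the circle.

If $u^*>\lambda$ at $t$, then by subharmonicity the Poisson integral of $g$ is positive somewhere on the radius ending at $e^{it}$. The Poisson kernel is a positive superposition of characteristic functions of centered intervals. So $t$ lies in one of the two sets
\[
\Omega_\pm=\Big\{t:\ \int_0^\ell g(t\pm s)\,ds>0\text{ for some }\ell>0\Big\}.
\]
The maximal ergodic theorem says that $\int_{\Omega_\pm}g\ge0$. Hence $\int_{\Omega_\pm}g_-\le\int g_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
By \eqref{equiv} and Theorem~\ref{square} we may work with $G$. If the theorem fails, there are $\delta>0$ and a sequence of harmonics $u\in\HH_L$ and numbers $\epsilon\to0$ (we omit the index) such that $\PP=G^q\,d\sigma$ is a probability and
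\[
\PP(\Sm)\ge\delta,\qquad\Sm=\{|u|^2\le\epsilon G\}.
\]
For fixed $L$ this is impossible by compactness, since a nonzero harmonic vanishes on a null set. So $L\to\infty$.

We call a sequence of functions $R\ge0$ \emph{negligible} if $\PP(\Sm\cap\{R>\kappa\})\to0$ for each $\kappa>0$. By Theorem~\ref{square} and the maximal theorem, $\|\MM\|_q\lesssim\|u\|_p^2\lesssim1$. Therefore
\begin{equation}\label{tight}
\PP\{\MM>RG\}\lesssim R^{-q}.
\end{equation}

\smallskip
\emph{Step 1. For each $\kappa>0$, let $I_\kappa(x)=\{\alpha:u^*(x,\xi_\alpha)^2>\kappa G(x)\}$. Then $|I_\kappa|$ and $H(I_\kappa)/G$ are negligible.}

Multiply the inequality of Lemma~\ref{sunrise} by $\lambda^{\gamma-1}$, $\gamma>0$, and integrate in $\lambda$. On the left keep only $x\in\Sm$, $u^{*2}>\kappa G$ and $\kappa G/4\le\lambda^2\le\kappa G$. We get
\[
\log\frac\kappa{4\epsilon}\int_{\{x\in\Sm,\ u^{*2}>\kappa G\}}w\,G^{\gamma/2}\le C_{\kappa,\gamma}\int w\,|u|^\gamma .
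\]
Take $(w,\gamma)=(1,p)$ and $(w,\gamma)=(H,p-2)$. In both cases the right side is bounded, since $\int G|u|^{p-2}\le\|G\|_q\|u\|_p^{p-2}$.

\smallskip
\emph{Step 2. The function $\varepsilon(x)=\max_\alpha hH^\alpha/G$ is negligible.}

Let $\QQ$ be the probability on frames with density $G^{q-1}H$. Its marginal in $x$ is $\PP$. Its marginal in $n$ has density $wH$, where $w(n)$ is the mean of $G^{q-1}$ on the great circle with pole $n$. Both $w$ and $H$ vary by bounded factors on caps of radius $h$. We claim that
\begin{equation}\label{fock}
\lim_{\kappa\to0}\limsup\QQ\{h|f|^2\le\kappa H\}=0 .
\end{equation}
Define $\tilde K$ like $K$ with exponent $-3$, and let $\tilde H=h\tilde K*|f|^2$. Then
\[
\int w\tilde H\,d\sigma=\int G^{q-1}\,\tilde K*G_1\,d\sigma\le\|G_1\|_q\lesssim1,
\]
so $\QQ\{\tilde H>RH\}\lesssim1/R$.

Suppose that $\tilde H(n_0)\le RH(n_0)$. In a stereographic coordinate $z$ centered at $n_0$ we have $h|f|^2/H(n_0)=|P(z)|^2(1+|z|^2)^{-2L}$ for a holomorphic polynomial $P$. The bound on $\tilde H$ makes the functions $P(hz)$ a normal family. It also forces half of the integral defining $H(n_0)$ to come from a cap of radius $C_Rh$, so no limit of the family is identically zero. Hence the proportion of $B(n_0,h)$ on which $h|f|^2\le\kappa H(n_0)$ tends to zero with $\kappa$, uniformly for fixed $R$. Averaging in $n_0$ and then letting $R\to\infty$ proves \eqref{fock}.

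Since $h|f|\lesssim u^*$, Step 1 shows that $\chi_\Sm h^2|f|^2/G\to0$ in $\QQ$-probability. By \eqref{fock} the same is true for the bounded function $\chi_\Sm hH/G$. Finally, $\varepsilon^2\lesssim h\av{H^2}/G^2$, and so $\int_\Sm\varepsilon^2\,d\PP\lesssim\int\chi_\Sm(hH/G)\,d\QQ\to0$.

\smallskip
\emph{Step 3. Define}
\begin{align*}
f^\flat(x)&=\sup\Big\{\Big|\int f^\alpha g(\alpha)\,d\alpha\Big|:\ \|g\|_{C^2(\T)}\le1\Big\},\\
f^\sharp(x,\tau)&=\sup\Big\{\Big|\int f^\alpha g\Big(\frac{\alpha-\beta}r\Big)d\alpha\Big|:\ \|g\|_{C^2}\le1,\ \operatorname{supp}g\subset[-5,5]\Big\}.
\end{align*}
\emph{Then $(f^\flat)^2/G$ and $G^{-3}\int(f^\sharp)^2\,\Theta\,d\tau$ are negligible.}

Choose $s$ with $(L+1)(e^{2s}-1)=2$. Then $k_s(\alpha)\to e^{\cos\alpha-1}$, whose Fourier coefficients are all positive. By \eqref{window} and \eqref{Hone}, the convolution of $f^\alpha$ with $k_s$ is bounded by $\min(u^*,C\sqrt\MM)$. So Step 1 and \eqref{tight} show that $|f_m|^2/G$ is negligible for each fixed $m$. By \eqref{Hone}, the frequencies $|m|>R$ contribute $O(R^{-3/2}\sqrt\MM)$ to $f^\flat$. This proves the first assertion.

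For small windows we use the following fact.
\begin{quote}
Given $R,\kappa>0$ there is $\kappa'>0$ with this property. If $1/L\le\kappa'$, $r\le\kappa'$, $\MM(x)\le RG(x)$, and some pair of directions outside $I_{\kappa'}(x)$ belongs to $\tau$, then $f^\sharp(x,\tau)^2\le\kappa G(x)$.
\end{quote}
Suppose not, and take a sequence of counterexamples with $\kappa'\to0$ and pairs $(\alpha_1,\alpha_2)$. By \eqref{Hone}, the functionals
\[
g\longmapsto G^{-1/2}\int f^\alpha g\big((\alpha-\beta)/r\big)\,d\alpha
\]
are uniformly bounded on $H^1(\R/2\pi r^{-1}\mathbb Z)$. Along a subsequence they converge weakly to some $\Psi\in H^{-1}(\R)$, and $(\alpha_j-\beta)/r\to t_j$, with $1\le|t_1-t_2|\le2$.

Given $y>0$, choose $s$ with $(L+1)(e^{2s}-1)r^2=4y$. Then $k_s(rt)\to e^{-yt^2}$ in $C^1$ on compact sets, and both $k_s(rt)$ and its derivative are $O((1+t^2)^{-1})$ for $|t|\le\pi/r$. By \eqref{window}, $\Psi$ annihilates $e^{-y(t-t_j)^2}$ for all $y>0$ and $j=1,2$. These Gaussians span a dense subspace of the $H^1$ functions that are even about $t_j$. So $\Psi$ is odd about both $t_1$ and $t_2$, and hence periodic. A periodic element of $H^{-1}(\R)$ is zero. The functions $g$ in the definition of $f^\sharp$ form a relatively compact subset of $H^1$, so $f^\sharp/\sqrt G\to0$. This contradiction proves the fact.

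We also have $f^\sharp\le r^{-2}f^\flat$ and $(f^\sharp)^2\lesssim\MM$. Writing $\Theta$ as an integral over pairs, we find that where $\MM\le RG$,
\[
G^{-3}\int(f^\sharp)^2\,\Theta\,d\tau\lesssim\kappa+\frac{(f^\flat)^2}{\kappa'^4G}+R\,\frac{H(I_{\kappa'})}G .
\]
The last two terms are negligible. By \eqref{tight}, this proves the second assertion.

\smallskip
\emph{Step 4. Fix $\Lambda\ge1$. For dyadic $M$ let $\Omega_M=\{M/2<G\le M\}$, and set $W=W_{a_M}$ on $\Omega_M$. Then $W\ge0$ and $W/G$ is negligible.}

Let $x\in\Omega_M$, so that $\psi(\Gamma/M)=1$ and $\mu\ge\eta G$. The measure $\pi$ has total mass at most $c_1\eta^{-2}$. Let $\tau_1,\dots,\tau_N$ be a Poisson process of windows with intensity $2\Lambda\pi$, listed by decreasing radius. Let $\Phi_j=\Phi_{\tau_j}^{\pm1}$, with independent uniform signs, and $\Xi=\Phi_1\cdots\Phi_N$. Then
\[
\mathbb E\,\Xi(\alpha)\overline{\Xi(\alpha')}=\exp\Big(2\Lambda\int\big(\operatorname{Re}\Phi_\tau(\alpha)\overline{\Phi_\tau(\alpha')}-1\big)\,d\pi\Big)=e^{-\Lambda\DD(\alpha,\alpha')},
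\]
and consequently
\[
W(x)=\mathbb E\int\Big|\int f^\alpha\,\Xi(\alpha)\,b(\alpha-\beta)\,d\alpha\Big|^2d\beta .
\]
Write $\Xi=1+\sum_j\Phi_1\cdots\Phi_{j-1}(\Phi_j-1)$. The radii decrease, so the $j$-th term multiplied by $b(\cdot-\beta)$ is $O(N^2)$ times a function allowed in $f^\sharp(x,\tau_j)$. Thus the square above is at most $C(f^\flat)^2+CN^5\sum_jf^\sharp(x,\tau_j)^2$. Taking expectations, and using $d\pi\le\mu^{-2}\Theta\,d\tau$,
\[
W\le C_\Lambda\Big((f^\flat)^2+G^{-2}\int(f^\sharp)^2\,\Theta\,d\tau\Big).
\]
Step 3 gives the assertion.

\smallskip
\emph{Step 5. A lower bound for $W$.} By \eqref{equiv}, $K*W_\phi\ge4cG$ with $c>0$ absolute. By Lemma~\ref{amp} and Chebyshev's inequality,
\begin{align*}
\sum_M\PP\big(\Omega_M\cap\{|W_{a_M}-K*W_{a_M}|>cG\}\big)
&\lesssim\Lambda^2\int G\sum_MM^{q-2}\min(G,\eta M)\,d\sigma\\
&\lesssim\Lambda^2\eta^{2-q}.
\end{align*}
Here we used $1<q<2$ again. As $\eta=e^{-c_0\Lambda}$, we can fix $\Lambda$ so that this sum is at most $\delta/4$.

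It remains to compare $K*W_{a_M}$ and $K*W_\phi$ at $x\in\Omega_M$. Their difference is
\[
\iint K(x,y)\,W_{a',\theta}(y)\,d\sigma(y)\,d\theta,\qquad a'=a_M-\phi .
\]
Let $R$ be large. We split the integral into three parts.

By \eqref{low}, the angles $|\theta|>Rh$ contribute $O(\Lambda G/R)$.

For the other angles we use $|W_{a',\theta}(y)|\lesssim h^{-1}G(y)\sup_\xi|a'(y,\xi,\theta)|$. The points $y\notin B(x,Rh)$ contribute $O(R\,K_R*G)$, where $K_R$ is the corresponding tail of $K$, and $\|K_R*G\|_q\lesssim R^{-6}$. So we can fix $R$ such that these two parts together are at most $cG$, outside a set of probability $\delta/4$.

Finally let $|\theta|\le Rh$ and $y\in B(x,Rh)$. Constants may now depend on $R$ and $\Lambda$. All directions at $y$ satisfy $hH\lesssim\varepsilon(x)M$. Therefore, at $y$, we have $\Gamma\lesssim\varepsilon(x)M$ and $\Theta(\tau)\lesssim(\varepsilon(x)Mr/h)^2$, and
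\[
\DD\lesssim\int_0^\infty\min\Big(1,\frac{\varepsilon(x)r}h\Big)^2\min\Big(1,\frac{|\theta|}r\Big)^2\frac{dr}r\lesssim\varepsilon(x).
\]
So $|a'|\lesssim\varepsilon(x)$, and this part contributes $O(\varepsilon(x)G(x))$.

We have shown that $W/G\ge2c-C\varepsilon$ outside a set of probability $\delta/2$. Since $\PP(\Sm)\ge\delta$, this contradicts Steps 2 and 4.
\end{proof}

The next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
Let $2<p<4$. If $\mathcal E$ is $q$-dense on tubes, then it is $L^p$-Logvinenko--Sereda for harmonics.
\end{proposition}

\begin{proof}
By \eqref{dense} and \eqref{tubes} there is $\varrho'>0$ with $\int_{E_L}G^q\ge\varrho'\int G^q$ for all $u\in\HH_L$. By Theorems~\ref{square} and~\ref{small} and by \eqref{equiv}, there is $\epsilon>0$ such that $\Sm=\{|u|^2\le\epsilon G\}$ satisfies $\int_\Sm G^q\le\frac12\varrho'\int G^q$. Then
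\[
\int_{E_L}|u|^p\,d\sigma\ge\epsilon^q\int_{E_L\setminus\Sm}G^q\,d\sigma\ge\frac{\epsilon^q\varrho'}2\int G^q\,d\sigma\gtrsim\int|u|^p\,d\sigma .\qedhere
\]
\end{proof}

\begin{remark}
There is also a partial result in $L^2$. Suppose that $\mathcal E$ satisfies \eqref{dense} with exponent $1$, and that $\|u\|_p\le A\|u\|_2$ for some $p\in(2,4)$. Since $\int_\Sm G\le(\int_\Sm G^q)^{1/q}$, the same argument gives $\|u\|_2\le C\|u\|_{L^2(E_L)}$, with $C$ depending on $A$ and $p$ but not on $L$.
\end{remark}

\section{The case of two caps}\label{SecCaps}

\begin{proof}[Proof of Corollary~\ref{caps}]
Let the caps be $B(\pm N,\rho)$, $\rho=\rho_L$. The condition in the statement reads
\begin{equation}\label{capcond}
\rho^{2-q}(\log L)^{q-1}\lesssim1 .
\end{equation}
We show that it is equivalent to \eqref{dense}. Only large $L$ matter. We may assume $\rho\ge h^{1/4}$, because smaller radii satisfy \eqref{capcond} and shrinking the caps preserves \eqref{dense}.

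Suppose that \eqref{capcond} holds, and let $F$ be a sum of tubes with $r=1$. Take $N'\in B(N,\frac1{10})$, and project centrally onto the tangent plane at $N'$. Great circles become lines, and the direction of a line is the point $y$ at which the circle meets the equator $\gamma$ of $N'$.

For $g\ge0$ supported in $B(N,\rho)$, let $g^*(y)$ be the supremum of the means of $g$ on $Ch\times C\rho$ rectangles with direction $y$. C\'ordoba's theorem (\cite{C}, \cite[Chapter 10]{W}) states that
\[
\|g^*\|_{L^2(\gamma)}\lesssim\rho^{-1}(\log L)^{1/2}\|g\|_2 .
\]
Interpolating with $L^\infty$, we get $\|g^*\|_{q'}\lesssim(\rho^{-2}\log L)^{1/q'}\|g\|_{q'}$ for the conjugate exponent $q'>2$. Every tube $T$ satisfies $\int_Tg\lesssim\rho\int_{T\cap\gamma}g^*$, so $\int Fg\lesssim\rho\int_\gamma Fg^*$. By duality,
\[
\int_{B(N,\rho)}F^q\,d\sigma\lesssim\rho^{2-q}(\log L)^{q-1}\int_\gamma F^q .
\]
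The average of the last integral over $N'$ is $O(\int_{E_L}F^q)$. Since $F$ is even, \eqref{dense} follows.

For the converse we use a variant of Keich's Besicovitch set \cite{K}. Suppose that \eqref{dense} holds for some $r$, on which the constants may depend. Project centrally at $N$, and write points of the plane as $\frac\rho{10}(s,t)$. Choose $J$ with $2^{-J}\sim h$, and put $\lambda=2^{-1-1/J}$. Let $F$ be the sum of the characteristic functions of the tubes around the $2^J$ lines
\[
t=\sum_{j=1}^Je_j\lambda^j\Big(s-\frac jJ\Big),\qquad e_j\in\{0,1\}.
\]

If $0\le s\le\frac12$ and $k=\lceil Js\rceil$, the terms with $j>k$ add up to $O(2^{-k}/J)$. The width of the tubes in these coordinates is $O(h/\rho)=O(2^{-k}/J)$. So the part of the tubes lying over $0\le s\le\frac12$ has measure $O(\rho^2/J)$. The integral of $F$ on this part is comparable to $2^Jh\rho\sim\rho$. By H\"older's inequality,
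\[
\int_{\S^2}F^q\,d\sigma\gtrsim\rho^{2-q}J^{q-1}.
\]

The part of the tubes with $|s|\le3$ lies in the caps. For $|s|\ge3$, the numbers $\lambda^j(s-j/J)$ have the same sign, and each is at most half the previous one in absolute value. So the values of $t$ on different lines are separated by at least a multiple of $h|s|$. The tubes have width $O(h(1+\rho|s|)/\rho)$ there. Hence $F(x)\lesssim1/d(x,\{\pm N\})$ on $E_L$, and $\int_{E_L}F^q\lesssim1$ because $q<2$. Since $J\sim\log L$, \eqref{dense} implies \eqref{capcond}.
\end{proof}

\end{document}
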